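\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\def\d{{\rm d}}
\def\ex{{\rm e}}
\def\eps{\epsilon}
\def\r{{\bf r}}
\def\n{{\bf n}}
\def\y{{\bf y}}
\def\h{{\bf h}}
\def\X{{\bf X}}
\def\M{{\bf M}}
\def\W{{\bf W}}
\def\bnu{{\boldsymbol{\nu}}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\title{Rate and impact speed of sling collisions in random velocity fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sling collisions of inertial particles are studied in a smooth, white-in-time random velocity field with finite correlation length. Their stationary rate and the full distribution of their impact speed $\nu$ are obtained in closed form, with proof, in the limit of small Stokes number $\eps$. In a $D$-dimensional incompressible flow the rate is $\eps^{1-D/2}\exp(-1/6\eps)$ times an explicit constant. The impact speed is of order $\eps^{3/2}$, and in every dimension $D\ge2$ it is distributed as the product of an exponential and a half-normal variable. In weakly compressible flows, the known power law $\nu^{D_2-D}$ is recovered as the low speed end of the distribution. Clustering lowers the impact speeds but raises the collision rate.
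\end{abstract}

\maketitle

Whether two cloud droplets, or two grains in a protoplanetary disk, merge, bounce or break up depends on how fast they meet. A theory of aggregation in turbulence must therefore supply the distribution of impact speeds together with the collision rate \cite{shaw03,bec24}.

Inertia acts on both quantities in two ways. It gathers the particles in clusters \cite{sundaram97}, and it lets the flow throw them at one another. The second mechanism is known as the sling effect, or caustic formation \cite{falkovich02,wilkinson06}. At small Stokes number $\eps$ a sling is a rare event, whose rate in the one-dimensional white noise model is $(2\pi)^{-1}\ex^{-1/6\eps}$ \cite{wilkinson03}. Olla \cite{olla08} connected the two mechanisms by treating a collision as a jump to contact from a separation proportional to the impact speed $\nu$. He concluded that collisions are distributed as
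\beq
\rho_{coll}(\nu)\propto\nu^{D_2-D},
\label{power}
\eeq
with $D_2$ the correlation dimension, so that clustering favors slow collisions.

Gustavsson and Mehlig derived such power laws at general Stokes number by asymptotic matching \cite{gm11,gm14}. In their theory the collision rate of particles of diameter $a$ is the sum of a smooth term and a sling term $c_1a^{D-1}$ \cite{gm16}; see also \cite{vosskuhle14}. The power law does not determine $c_1$, or the typical impact speed. Both are controlled by the upper cutoff of Eq.~(\ref{power}), which depends on the nonlinear part of the flow. The cutoff has been computed as a series in one dimension \cite{gm14}. For $D\ge2$, the sling term has been fitted to simulations. At small $\eps$ it has been modeled as an Arrhenius factor times the gas-kinetic rate \cite{wilkinson06}, or as a constant times the one-dimensional rate of caustics \cite{gm16}.

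The aim of this paper is to determine the sling term and the whole distribution of impact speeds for $\eps\to0$, with no free parameter and without linearizing the flow. To my knowledge neither has been obtained before for $D\ge2$, even formally.

Take the Stokes time and the correlation length as units. In a Kraichnan field, the separation $\r$ and the relative velocity $\bnu$ of two noninteracting particles obey
\beq
\d\r=\bnu\,\d t,\qquad
\d\bnu=-\bnu\,\d t+\sqrt{2\eps}\,B(\r)^{1/2}\d\W ,
\label{model}
\eeq
with $\W$ a Wiener process. The matrix $B$ is proportional to the structure function of the field and is positive definite for $\r\ne0$. The field is smooth, homogeneous and isotropic, with correlations of finite range. It is placed in a fixed periodic box of volume $\Omega$, large compared with that range. With $\n=\r/r$, write
\beq
B=r^2[\beta\,\n\n+\beta_\perp(1-\n\n)],\qquad
\beta=1-br^2+O(r^4),\qquad \beta_\perp=\gamma+O(r^2).
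\eeq
This fixes the normalization of $\eps$. The spectral representation of $B$, together with $1-\cos u<u^2/2$ for $u\ne0$, gives $b>0$ and $1-\beta\ge cr^2$ on bounded sets.

The separation of two tracers has generator $\eps B:\nabla\nabla$. Its stationary density is $g(r)/\Omega$, where $g$ is constant outside the correlation range and
\beq
g(r)\propto\frac1{r^2\beta}\exp\Big[-(D-1)\int_r^\infty\Big(\frac{\beta_\perp}{\beta}-1\Big)\frac{\d s}{s}\Big].
\eeq
Thus $g\simeq Ar^{D_2-D}$ at small $r$, with $D_2=(D-1)\gamma-1$. Set
\beq
\alpha=D_2-D+1 .
\eeq
In an incompressible flow $\gamma=(D+1)/(D-1)$, $g=1$ and $A=\alpha=1$. Compressibility lowers $\alpha$.

A collision is an inward crossing of the sphere $r=a$. Call it a \emph{sling collision} if the radial speed at contact is at least $a$, which is far above the typical value $\sqrt\eps\,a$. Define
\beq
r_*=\sqrt{20\eps/b},\qquad \nu_*=\eps r_*,\qquad
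\Delta=\frac{\cosh(\pi\sqrt{4\gamma-9/4}\,)}{4\pi(2\gamma-1)} .
\eeq
Let $K(w)$ be $\Omega$ times the stationary rate of sling collisions of a pair with impact speed $\nu>w\nu_*$. At mean concentration $\bar n$, there are $\bar n^2K(w)/2$ such collisions per unit volume and time. Let $\omega_D$ be the volume of the unit ball in $D$ dimensions.

\medskip\noindent
{\bf Theorem.} \emph{Let $D\ge2$, $\alpha>0$, and $a=\eps^N$ with any fixed $N>3/2$. For small $\eps$, Eq.~(\ref{model}) has a stationary law with no atom at $\r=\bnu=0$. For any such law and any $w\ge0$, as $\eps\to0$,}
\beq
K(w)=[1+o(1)]\,K_0\int_w^\infty f_\alpha(w')\,\d w',
\label{main}
\eeq
\emph{where}
\beq
K_0=\frac{AD\omega_D\omega_{D-1}}{4\pi}\,\Gamma\Big(\frac\alpha2\Big)\,r_*^\alpha
\Big(\frac{a^2}{2\pi\eps\Delta}\Big)^{(D-1)/2}\ex^{-1/6\eps}
\label{K0}
\eeq
\emph{and $f_\alpha$ is the probability density}
\beq
f_\alpha(w)=\frac{2}{\Gamma(\alpha/2)}\int_0^\infty s^{\alpha-2}\,\ex^{-s^2-w/s}\,\d s .
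\label{f}
\eeq

The condition $N>3/2$ ensures that the threshold speed $a$ is small compared with $\nu_*$. As in \cite{olla08}, a single jump is analyzed first, and the result is then averaged over the separation at which the jump starts.

Throughout, $\lambda=\ln(1/\eps)$, and $\kappa>0$ is fixed and small enough, depending on $N$. The constants $C,c>0$ do not depend on $\eps$. A quantity is \emph{negligible} if it is smaller than every power of $\eps$. The martingale inequality
\[
P\big(\sup|M|\ge x,\ \langle M\rangle\le v\big)\le2\ex^{-x^2/2v}
\]
will be used repeatedly. It shows that a martingale with quadratic variation at most $v$ exceeds $\eps^{-\kappa}\sqrt v$ with negligible probability. Since $B$ is bounded, it also gives $\langle\ex^{c\nu^2/\eps}\rangle\le C$ in a stationary state. Fix a radius $R$ such that $\langle\nu\,\ex^{\nu^2/\eps R^2}\rangle\le C$. The box is taken large enough to contain the ball $r\le R+1$.

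\vskip 10pt
Consider first a single jump. Introduce the approach rate $z=-\bnu\cdot\n/r$ and the transverse variable $\y=\bnu_\perp/r$, as in \cite{piterbarg02,mehlig04}. Express $\y$ in a frame that is parallel transported with $\n$. Then
\beq
\dot r=-zr,\qquad
\d z=-(m+y^2)\,\d t+\sqrt{2\eps\beta}\,\d W,\qquad
\d\y=(2z-1)\y\,\d t+\sqrt{2\eps\beta_\perp}\,\d\W_\perp ,
\label{polar}
\eeq
where $m=z(1-z)$ and the two noises are independent. Let $T(u)$ be the first time at which $z=u$.

An \emph{excursion} starts when $z$ reaches $\sqrt\eps$ after having been zero, and ends when $z$ returns to zero. During an excursion $r$ decreases, so there is at most one collision. This is a sling collision if $z\ge1$ at contact. Put $I=\int_0^1\ex^{u^2/2}\d u$.

\medskip\noindent
{\bf Lemma 1.} \emph{Let an excursion start with $r=r_0\in[a,R+1]$ and $y\le\eps^{1/2-\kappa}$. Let $P(r_0,x)$ be the probability that it contains a sling collision with $\nu>x\eps r_0$. Then}
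\beq
P(r_0,0)\le C\ex^{-1/6\eps}\Big[\Big(\frac{a}{\sqrt\eps\,r_0}\Big)^{D-1}\ex^{-cr_0^2/\eps}+\text{negligible}\Big].
\label{upper}
\eeq
\emph{Uniformly for $r_0/\sqrt\eps$ in compact subsets of $(0,\infty)$, and for bounded $x\ge0$,}
\beq
P(r_0,x)=[1+o(1)]\,\frac{I\,\ex^{-1/6\eps}}{\sqrt{2\pi}}\;\ex^{-r_0^2/r_*^2}\;\ex^{-x}\;
\omega_{D-1}\Big(\frac{a^2}{2\pi\Delta\eps r_0^2}\Big)^{(D-1)/2}.
\label{jump}
\eeq

The proof has five steps.

(i) \emph{Conditioning on the escape.} We use a Doob transform, as in the theory of reactive paths \cite{cerou13,bakhtin13}. Put
\beq
U(z)=\frac{z^2}2-\frac{z^3}3,\qquad S(z)=\int_0^z\ex^{U(u)/\eps}\d u,\qquad \sigma=\frac{\eps S'}{S}.
\eeq
By Eq.~(\ref{polar}), the drift of $S(z)$ is $-[y^2+(1-\beta)m]S'$, which is nonpositive on $[0,1]$. Hence, from $z\in(0,1)$, the level $1$ is reached before $0$ with probability at most $S(z)/S(1)$. More precisely, for any event $F$ contained in $\{T(1)<T(0)\}$,
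\beq
P(F)=\frac{S(z)}{S(1)}\,\tilde E[\ex^{-\Lambda};F],\qquad
\Lambda=\frac1\eps\int_0^{T(1)}[y^2+(1-\beta)m]\,\sigma\,\d t\ge0 .
\label{doob}
\eeq
Under the new law $\tilde P$, $z$ has the extra drift $2\beta\sigma$ until $T(1)$, and Eq.~(\ref{polar}) holds afterwards. Laplace's method gives
\beq
\frac{S(\sqrt\eps)}{S(1)}=[1+o(1)]\,\frac{2I}{\sqrt{2\pi}}\,\ex^{-1/6\eps}.
\label{Sratio}
\eeq
It also gives, on $(0,1]$,
\beq
\sigma\asymp m+\sqrt\eps+\eps/z,\qquad \sigma\ge\tfrac34m,\qquad
|\sigma-m|\le C\eps/m\quad\text{if }m\ge\sqrt\eps .
\label{sigma}
\eeq
For the middle bound, note that when $z=u\sqrt{2\eps}$ the ratio $m/\sigma$ tends to $2u$ times Dawson's integral of $u$, a product which is less than $1.3$ \cite{AS}.

Choose $r_c$ such that $\beta\ge0.99$ for $r\le r_c$. In that region $2\beta\sigma-m\ge\sigma/2$. Paths with $\Lambda>\eps^{-1/4}$ have negligible weight in Eq.~(\ref{doob}). On the other paths $\int y^2\d t\le C\eps^{1/4}$, because $\sigma\ge c\sqrt\eps$.

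Let $s$ be a stopping time with $r(s)\le r_c$. The noise in $z$ has quadratic variation at most $C\sqrt\eps\int\sigma\,\d t$. The exponential martingale with parameter $c/\sqrt\eps$ then shows that, outside a negligible set,
\beq
z(t)-z(s)\ge\frac14\int_s^t\sigma\,\d t'-C\eps^{1/4},\qquad s\le t\le T(1).
\label{climb}
\eeq
Negligible sets are discarded from now on.

Since $z\le C\sigma$ for $z\le3/4$, Eq.~(\ref{climb}) gives $r\ge cr_0$ until $T(3/4)$. If $r_0>r_c$, apply it from the time at which $r=r_c$. The drift of $z$ is bounded above on $[1/4,3/4]$. So $z$ spends a time at least $c$ in $[1/4,1/2]$ before $T(1/2)$, and $T(3/4)-T(1/2)\ge c$. Therefore
\beq
\Lambda\ge cr_0^2/\eps ,
\label{Lambda}
\eeq
and this amount is accumulated before $T(1/2)$. The argument holds for any initial $\y$ and any initial $z\le1/4$. It disposes of $r_0>\eps^{1/2-\kappa}$.

For smaller $r_0$, Eq.~(\ref{climb}) shows that $T(1)\le C/\sqrt\eps$, that $T(3/4)-T(1/4)\le C$, and that $z\ge2/3$ between $T(3/4)$ and $T(1)$. If $z$ falls to $2/3$ after $T(1)$, it regains the level $1$ with probability at most $S(2/3)/S(1)$, which is negligible. On a sling path, therefore, $z\ge2/3$ from $T(3/4)$ until contact. This stage lasts at most $C\lambda$, since $r\ge a$.

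(ii) \emph{The final flight.} Let $\theta$ be the first time after $T(3/4)$ at which
\beq
\sqrt\eps\,rz^{-3/2}\le\eps^{2\kappa}a .
\label{theta}
\eeq
If $\theta=T(3/4)$, then $\sqrt\eps\,r_0\le a$, and Eq.~(\ref{upper}) follows from Eqs.~(\ref{doob}) and (\ref{Lambda}). Otherwise equality holds in Eq.~(\ref{theta}), so on a sling path $r(\theta)\gg a$ and $\theta$ precedes contact. Let ${\cal E}$ be the event that $\theta\le C/\sqrt\eps$ and $z\ge2/3$ on $[T(3/4),\theta]$. Define the impact vector and the residual speed by
\beq
\h=r\y/z,\qquad q=r(z-1),
\eeq
evaluated at $\theta$ unless stated otherwise.

Suppose $\theta\ge T(1)$, and measure time from $\theta$. The vector $\X=\r+\bnu$ is a martingale, and $\dot\r=\X-\r$. Follow the pair until contact, or until $z$ drops to $1/2$. During this time $r(t)\le r\ex^{-t/2}$. If $\nu\ge4r$, it lasts at most $2r/\nu$, since by then the pair has passed its closest approach. The martingale inequality gives
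\beq
|\X(t)-\X|\le\eps^{1/2-\kappa}r\,(r/\nu)^{1/2},\qquad
|\r(t)-\r-(1-\ex^{-t})\bnu|\le\eps^{1/2-\kappa}r\,(r/\nu)^{3/2}\le\eps^\kappa a .
\label{flight}
\eeq
So the pair follows, within $o(a)$, a straight segment of length $\nu$. The line containing the segment passes at distance $ry/\sqrt{z^2+y^2}$ from the origin. When this distance is $O(a)$, it equals $[1+o(1)]h$, and $\nu=r+q+o(a)$. The velocity error in Eq.~(\ref{flight}) is $o(|q|+a)$. For any fixed $\delta>0$ we conclude:
\begin{itemize}
\item A sling collision requires $h\le(1+\delta)a$ and $q\ge-2a$. Its speed is $[1+o(1)]q+O(a)$.
\item The conditions $h\le(1-\delta)a$ and $q\ge\delta\eps^{3/2}$ produce a sling collision. Indeed, along the segment the radial speed is at least $0.9\,r(t)$ while $r(t)\ge10a$, and at least $c_\delta q\gg a$ from then until contact.
\end{itemize}

If $\theta<T(1)$ we need only the weaker conclusion $h\le Ca$. The extra drift is radial, so $\ex^tr^2\y$ is still a martingale. Its quadratic variation up to contact is at most $C\eps r(\theta)^4$, because $r$ decays at least as $\ex^{-2t/3}$. The drift of $\ln(\ex^t\nu)$ is at most $C(\sigma+\eps)$ before $T(1)$ and $C\eps$ after it, so $\ex^t\nu$ grows by at most a bounded factor. At contact $r^2y\le a\nu$. Hence $r^2y\le Ca\nu$ at $\theta$, and $h\le Ca$.

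(iii) \emph{Decoupling.} Put $Y=\eps^{1/2-3\kappa}$. On ${\cal E}$, the condition $h\le Ca$ and Eq.~(\ref{theta}) give $y(\theta)\le C\eps^{1/2-2\kappa}<Y/2$. We claim that $y\le Y$ at all earlier times.

Before $T(1/4)$, $\y$ is damped at rate at least $1/2$, and $T(3/4)-T(1/4)$ is bounded. So $y<Y$ until $T(3/4)$. Afterwards $2z-1\ge1/3$. Started at any time in this stage, the martingale $\y\exp[-\int(2z-1)\d t]$ has quadratic variation at most $C\eps$. Once $y$ reaches $Y$, it therefore cannot return to $Y/2$. This proves the claim.

Let $P^0$ be obtained from $\tilde P$ by deleting $y^2$ from the drift of $z$. The bounds on the motion up to $\theta$ hold for $P^0$ as well. On the paths just described, the Girsanov exponent between the two laws, up to $\theta$, has quadratic variation at most
\[
C\eps^{-1}Y^4\eps^{-1/2}=C\eps^{1/2-12\kappa}.
\]
Their relative density is thus $1+o(1)$, outside a set that is negligible for both. Since $a$ is a power of $\eps$, we may compute with $P^0$.

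Under $P^0$, the pair $(r,z)$ is autonomous, and $\y$ is Gaussian given its path. Put the origin of time at $T(1/2)$ and define
\beq
\M=\frac{\ex^tr^2\y}{\sqrt\eps\,r_0^2},\qquad \zeta=\frac{\ex^trz}{r_0},\qquad
\text{so that}\quad \h=\sqrt\eps\,r_0\frac{\M(\theta)}{\zeta(\theta)} .
\eeq
Then
\beq
\d\M=\sqrt{2\beta_\perp}\,\Big(\frac r{r_0}\Big)^2\ex^t\,\d\W_\perp,\qquad
\d\ln\zeta=\Big(\frac{2\beta\sigma}{z}1_{t<T(1)}-\frac{\eps\beta}{z^2}\Big)\d t+\frac{\sqrt{2\eps\beta}}{z}\,\d W .
\label{M}
\eeq
On ${\cal E}$, Eq.~(\ref{climb}) gives $\zeta(\theta)\le C$. Each component of $\M$ gains a variance at least $c$ between $T(1/2)$ and $T(3/4)$. Given the radial path, the probability of $h\le Ca$ is therefore at most $C(a/\sqrt\eps\,r_0)^{D-1}$. With Eqs.~(\ref{doob}), (\ref{Sratio}) and (\ref{Lambda}), this proves Eq.~(\ref{upper}). The same bound shows that convergence in probability of the radial path suffices for Eq.~(\ref{jump}).

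(iv) \emph{The radial motion.} Now let $r_0\asymp\sqrt\eps$. On any range $\delta\le z\le1-\delta$, the drift of $z$ tends to $m$ and the noise vanishes. By Eq.~(\ref{climb}), the stages before $T(\delta)$ and after $T(1-\delta)$ contribute $O(\delta)+o(1)$ to $\int\sigma\,\d t$. In particular $r$ changes by a fraction $O(\delta)+o(1)$ before $T(\delta)$. The path thus converges in probability to
\beq
z=\frac1{1+\ex^{-t}},\qquad r=r_0(1-z),\qquad \zeta=z^2 .
\label{instanton}
\eeq
The part of $\Lambda$ that does not contain $y$ becomes
\beq
\frac{br_0^2}{\eps}\int_0^1(1-z)^2m\,\d z=\frac{br_0^2}{20\eps}=\frac{r_0^2}{r_*^2}.
\label{cost}
\eeq
By Eq.~(\ref{M}), $\zeta(\theta)\to1$ on ${\cal E}$. The process $\M$ becomes a Brownian motion with variance $\tau=2\gamma U(z)$ per component, and $\y/\sqrt\eps$ becomes $\M/m$. The two end stages add only $O(\delta^2)$ to $\tau$, so its final value tends to $\gamma/3$.

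To find the law of $q$, put $p=\sqrt\lambda$, $z_1=1-p\sqrt\eps$ and $r_1=r(T(z_1))$. On $1/2\le z\le z_1$, the drift of $\ln[r/(1-z)]$ is
\[
\frac{2(\beta\sigma-m)}{1-z}+\frac{\eps\beta}{(1-z)^2}.
\]
By Eq.~(\ref{sigma}), the modulus of this drift is at most $C\eps(1-z)^{-2}$. So is the rate of quadratic variation. The drift of $(1-z)^{-2}$ is at least $c(1-z)^{-2}$, so $\eps\int(1-z)^{-2}\d t$, taken from $T(1-\delta)$ to $T(z_1)$, has mean $O(1/\lambda)$. Hence, in probability,
\beq
r_1=[1+o(1)]\,r_0\,p\sqrt\eps .
\label{r1}
\eeq
The climb from $z_1$ to $1$ takes a time $O(p)$ in probability, since the drift is at least $c\sqrt\eps$. So $r(T(1))=\eps^{1+o(1)}$, and $\theta>T(1)$ with probability tending to one, because $N>3/2$.

From $T(z_1)$ on, undo the conditioning by applying Eq.~(\ref{doob}) to the radial process alone. Its weight $\Lambda$ is now $O(r_1^2/\eps)\to0$. Probabilities under $P^0$ are therefore those of the unconditioned radial process, restricted to $T(1)<T(0)$ and multiplied by
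\beq
[1+o(1)]\,\frac{S(1)}{S(z_1)}=\frac{1+o(1)}{2\Phi(-p)} .
\label{undo}
\eeq
Here $\Phi$ is the normal distribution function. As $\Phi(-p)=\eps^{1/2+o(1)}$, negligible sets remain negligible.

For the unconditioned process, $q(t)=r(z-1)$ satisfies exactly
\beq
\d q=\sqrt{2\eps\beta}\,r\,\d W,\qquad \dot r=-r-q .
\eeq
Measure time from $T(z_1)$, so that $q(0)=-p\sqrt\eps\,r_1$. As long as $z\ge2/3$, we have $|q|\le\eps^{1/2-\kappa}r_1$, and hence $r=r_1\ex^{-t}+O(\eps^{1/2-\kappa}r_1)$. Put $c_0=\min\{1/4,(N-3/2)/2\}$. Neither $\theta$ nor $z=2/3$ can occur before the time $c_0\lambda$. From then until one of them occurs, substitution of $r$ in the equation for $q$ gives
\beq
q=\sqrt\eps\,r_1\,[G-p+O(\eps^{c_0/2})],\qquad G=\sqrt2\int_0^\infty\ex^{-t}\d W .
\eeq
The variable $G$ is standard normal. If $G-p$ exceeds the error term, then $z>1$ from the time $c_0\lambda$ on, and ${\cal E}$ occurs. Now $\Phi(-p-x/p)/\Phi(-p)\to\ex^{-x}$, and $\sqrt\eps\,r_1/p\simeq\eps r_0$ by Eq.~(\ref{r1}). With Eq.~(\ref{undo}) we obtain
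\beq
P^0({\cal E},\,q>x\eps r_0)\to\tfrac12\ex^{-x},\qquad
P^0({\cal E},\,q\ge-2a)\to\tfrac12 .
\label{exp}
\eeq
This exponential law is the counterpart of the Gumbel law for the duration of a reactive path \cite{cerou13,bakhtin13}.

(v) \emph{The transverse motion.} The drift of $z$ is at most $Cm$ where $m\ge\sqrt\eps$. So the passages from $\eps^{1/4}$ to $\eps^{1/8}$, and from $1-\eps^{1/8}$ to $1-\eps^{1/4}$, each take a time at least $c\lambda$, with probability tending to one. In particular the initial value of $\M$ is $o(1)$. The condition $h\le a$ confines $\M(\theta)$ to a ball of radius $[1+o(1)]a/(\sqrt\eps\,r_0)\to0$. It remains to average $\exp(-\eps^{-1}\int\sigma y^2\d t)$ given $\M(\theta)$.

By Eq.~(\ref{climb}) and $y\le Y$, the stages before $T(\eps^{1/8})$ and after $T(1-\eps^{1/8})$ add at most $C\eps^{1/8-6\kappa}$ to the exponent. Between these times, $\y/\sqrt\eps$ has bounded conditional variance and conditional mean $o(1)$. To see this, solve the linear equation for $\y$ forward up to $T(3/4)$, and backward from $\theta$ down to $T(3/4)$. In each case the boundary value is $O(\eps^{-3\kappa})$, and it is damped exponentially during one of the two long passages. By Eq.~(\ref{climb}) again, the stages before $T(\delta)$ and after $T(1-\delta)$ add $O(\delta)+o(1)$ to the conditional mean of the exponent.

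On the remaining range Eq.~(\ref{instanton}) applies. Each of the $D-1$ components therefore contributes the factor
\beq
E\Big[\exp\Big(-\int_0^1\frac{M^2}{m^2}\,\d z\Big)\,\delta\big(M|_{z=1}\big)\Big]=\frac1{\sqrt{2\pi\psi|_{z=1}}} .
\label{GY}
\eeq
Here we used the Cameron--Martin, or Gelfand--Yaglom, formula \cite{gelfand60}. For a Brownian motion with variance $\tau$ and weight $\exp(-\int uM^2\d\tau)$, it defines $\psi$ by $\psi_{\tau\tau}=2u\psi$, $\psi(0)=0$, $\psi_\tau(0)=1$. In our case $u=1/(2\gamma m^3)$. This diverges as the power $-3/2$ of the distance from each end of the interval, and the formula extends to it by truncation and monotone convergence. In terms of $z$,
\beq
z(1-z)\psi_{zz}-(1-2z)\psi_z=4\gamma\psi,\qquad \psi\simeq\gamma z^2\quad(z\to0).
\eeq
Equations of this kind govern the fluctuations transverse to an escape path \cite{maier93}. This one is hypergeometric:
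\beq
\psi=\gamma z^2\,{}_2F_1(\tfrac12+{\rm i}k,\tfrac12-{\rm i}k;3;z),\qquad k^2=4\gamma-\tfrac94 .
\eeq
Gauss's summation formula \cite{AS} gives $\psi|_{z=1}=2\gamma/|\Gamma(\frac52+{\rm i}k)|^2=\Delta$.

Multiply Eq.~(\ref{Sratio}) by the weight from Eq.~(\ref{cost}), the probability in Eq.~(\ref{exp}), the $D-1$ factors (\ref{GY}), and the volume of the ball allowed to $\M(\theta)$. Letting $\delta\to0$ in step (ii) gives Eq.~(\ref{jump}). \hfill$\square$

\vskip 10pt
We turn to the number of pairs available for a jump. Let $J(\d r_0)$ be the stationary rate at which excursions start at separation $r_0\le R+1$.

\medskip\noindent
{\bf Lemma 2.} \emph{For small $\eps$ there is a stationary law $\mu$ with no atom at the origin. For any such law, starts with $y>\eps^{1/2-\kappa}$ have negligible rate, and $J([\varrho,2\varrho])\le C\varrho^{D_2}$ for $\varrho\ge a$. On any interval $[s_1\sqrt\eps,s_2\sqrt\eps]$ with fixed $0<s_1<s_2$,}
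\beq
J(\d r_0)=[1+o(1)]\,\frac{AD\omega_D}{\Omega\sqrt{2\pi}\,I}\,r_0^{D_2-1}\d r_0 .
\label{supply}
\eeq

(i) \emph{Typical velocities.} We show that the cone $\nu\le\eps^{1/2-\kappa}r$ carries all but a negligible part of $\mu$. Let $X$ be the distance of the martingale $\X=\r+\bnu$ from the origin of the periodic box, and put $\eta=\eps^{(1-\kappa)/2}$. Since $|B^{1/2}|\le C(X+\nu)$, during a unit time both $|\X(t)-\X|$ and $|\bnu(t)-\ex^{-t}\bnu|$ stay below $\eta(X+\nu)$, outside a negligible set. At integer times it follows that
\beq
\nu_{j+1}-4\eta X_{j+1}\le\tfrac12(\nu_j-4\eta X_j).
\eeq
The region $\nu\le5\eta X$ is therefore preserved at integer times, and a pair in it stays in the cone in between. The region is reached after $j=\lceil2\lambda\rceil$ steps if $X_j\ge\eps\nu_0/\eta$.

This condition is automatic if $X_0\ge\nu_0$. If $X_0<\nu_0$, then $\nu_0$ is small by its Gaussian tail bound. In the first unit of time, $\X$ then gains a quadratic variation at least $c\eps\nu_0^2$, while $X_j\le C\nu_0$. Comparing the second moment with this upper bound, $X_j\ge c\sqrt\eps\,\nu_0$ with probability at least $c\eps$. After $\eps^{-2}$ attempts, failure has negligible probability.

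This proves the claim for $\mu$, and for the long time averages of any trajectory that starts away from the origin. It also shows that a stationary pair stays in the cone for any time that is a power of $1/\eps$, outside a negligible set.

(ii) \emph{The pair density.} Put $\hat g=r^{D-1}g$. On radial functions,
\[
B:\nabla\nabla\chi=(r^2\beta\hat g\chi')'/\hat g .
\]
Let $\phi\ge0$ be a smooth radial function of fixed shape, supported at scale $\varrho$. Let $\phi_1$ be a fixed such function at scale one. Normalize both by $\int\phi\hat g\,\d r=1$. The equation $B:\nabla\nabla\chi=\phi-\phi_1$ has a solution that is constant near the origin and constant outside the two supports. It obeys $|\nabla\nabla\chi|\le Cr^{-D_2-2}$.

Stationarity gives $\langle B(\r):\nabla\nabla\chi(\X)\rangle=0$. In the cone, $|B(\r)-B(\X)|\le C\eps^{1/2-\kappa}X^2$. Define
\[
H(\varrho)=\sup_{\varrho'\ge\varrho}\frac{\mu(\varrho'\le X\le2\varrho')}{\varrho'^{D_2}} .
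\]
For $\varrho$ larger than a fixed power of $\eps$ and $\phi$ supported in $r\ge\varrho/2$, summing over dyadic shells gives
\beq
|\langle\phi(X)\rangle-\langle\phi_1(X)\rangle|\le C\eps^{1/2-\kappa}\lambda\,H(\varrho/2)+\text{negligible}.
\label{compare}
\eeq
Hence $H(\varrho)\le C+\eps^{1/3}H(\varrho/2)$. Since $H(\varrho)\le\varrho^{-D_2}$, a fixed number of iterations gives $H(\varrho)\le C$. Equation (\ref{compare}) then gives $\langle\phi\rangle=\langle\phi_1\rangle+o(1)$.

We must also exclude an accumulation of pairs at the origin. Put $L^2=X^2+\sqrt\eps\,\nu^2$ and fix a small $\varrho$. Take a smooth function of $L$ that equals $\ln L$ for $L\le\varrho$ and is constant for $L\ge2\varrho$. Its drift and its rate of quadratic variation are bounded everywhere. In the cone, its drift is $\eps[D_2+O(\varrho^2)+o(1)]$ for $L\le\varrho$, and $O(\eps)$ elsewhere. The function is bounded above, so the long time average of its drift cannot be positive. Therefore
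\beq
\mu(L<\varrho)\le C\mu(\varrho\le L\le2\varrho)+\text{negligible}\le C\varrho^{D_2}+\text{negligible}.
\label{origin}
\eeq
The first inequality also holds for the time averages of a trajectory. These averages are tight, so they have a stationary limit point with positive mass away from the origin. The origin is a fixed point that cannot be reached from elsewhere, so this part is itself stationary. This proves existence.

As $\eps\to0$, any weak limit of the law of $\X$ has no atom at zero, by Eq.~(\ref{origin}). It annihilates $B:\nabla\nabla\chi$ for all smooth $\chi$. By Echeverr\'{\i}a's theorem \cite{ethier86}, a probability measure that annihilates the range of the generator is invariant, so the limit is invariant for the tracer diffusion. That diffusion is elliptic and irreducible away from the origin, so the limit is $g\,\d\r/\Omega$. Hence $\langle\phi\rangle\to D\omega_D/\Omega$ at scale $\sqrt\eps$ too. In the cone, $X$ may be replaced by $r$.

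(iii) \emph{Counting the starts.} On $[0,\sqrt\eps]$, the drift of $z$ is nonpositive and its diffusivity is at most $\eps$. The number of starts per unit time thus has bounded moments, whatever the initial state. Together with step (i) and $H\le C$, this gives the two bounds on $J$.

For $r\asymp\sqrt\eps$, consider a time window of length $\eps^{-\kappa}$. In it, $r$ changes by a fraction $o(1)$. Also, $z/\sqrt\eps$ stays within $O(\eps^{1/2-3\kappa})$ of the Ornstein--Uhlenbeck process $\d Z=-Z\d t+\sqrt2\,\d W$ with the same initial value and noise. The number of starts lies between the numbers of upcrossings by $Z$ of $[-\delta,1+\delta]$ and of $[\delta,1-\delta]$.

The mean time for a round trip of $Z$ between $u$ and $u'$ is $\sqrt{2\pi}\int_u^{u'}\ex^{s^2/2}\d s$, and its initial value is forgotten in a time $O(\lambda)$. By the renewal theorem, and letting $\delta\to0$, each pair starts excursions at rate $1/(\sqrt{2\pi}\,I)$. With step (ii), this gives Eq.~(\ref{supply}). \hfill$\square$

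\medskip
The theorem now follows. Average the inward flux over the spheres with radii in $[R,R+1]$. By the choice of $R$, there is a sphere on which the flux, weighted by $\ex^{\nu^2/\eps R^2}$, is bounded. Trace a sling collision back to the last time at which either $z=0$ or the pair was on this sphere. In the first case it belongs to an excursion that started inside the sphere. In the second, the pair entered the sphere with $0<z\le\nu/R$.

An entering pair has a sling collision before $z$ vanishes with probability at most
\[
S(\min\{z,1\})/S(1)\le C\eps^{-1/2}\ex^{-1/6\eps}\,\ex^{z^2/2\eps}.
\]
If $z\ge1/4$, the last factor is at most $\ex^{-1/32\eps}\ex^{\nu^2/\eps R^2}$. If $z<1/4$, Eq.~(\ref{Lambda}) supplies an additional negligible factor. Entering pairs therefore contribute $\ex^{-1/6\eps}$ times a negligible quantity. So do starts with $y>\eps^{1/2-\kappa}$, by Lemma 2 and Eq.~(\ref{Sratio}).

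By stationarity and the strong Markov property, the remaining contribution to $K(w)$ is $\Omega\int P(r_0,wr_*/r_0)\,J(\d r_0)$. By Eq.~(\ref{upper}) and Lemma 2, the dyadic shell $r_0\sim s\sqrt\eps$ contributes at most $CK_0s^\alpha\ex^{-cs^2}$, up to negligible terms. Since $\alpha>0$, the sum over shells converges at both ends. We may thus insert Eqs.~(\ref{jump}) and (\ref{supply}), and obtain
\beq
K(w)\simeq\frac{AD\omega_D\omega_{D-1}}{2\pi}\Big(\frac{a^2}{2\pi\eps\Delta}\Big)^{(D-1)/2}\ex^{-1/6\eps}
\int_0^\infty r_0^{\alpha-1}\exp\Big(-\frac{r_0^2}{r_*^2}-\frac{wr_*}{r_0}\Big)\d r_0 .
\label{integral}
\eeq
The substitution $r_0=sr_*$ gives Eq.~(\ref{main}). \hfill$\square$

\vskip 10pt
Equation (\ref{integral}) has a simple meaning. Colliding pairs are launched from separations of order $r_*\sim\sqrt\eps$, because at larger separations the weakening of the flow gradients makes the jump too costly. A pair launched from $r_0$ loses nearly all its speed near the saddle $z=1$. It arrives with an exponentially distributed speed of mean $\eps r_0$. Thus $\nu/\nu_*$ is a unit exponential variable times the square root of an independent gamma variable of shape $\alpha/2$.

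This differs from the picture of \cite{olla08}, where the jump length is a fixed multiple, about $7$, of the impact speed. As $\eps\to0$ that ratio is random and of order $1/\eps$. Equation (\ref{power}) survives as the low speed end of the distribution. For $w\to0$,
\beq
f_\alpha(w)\simeq\frac{2\Gamma(1-\alpha)}{\Gamma(\alpha/2)}\,w^{D_2-D}\quad(\alpha<1),\qquad
f_1(w)\simeq\frac2{\sqrt\pi}\ln\frac1w .
\eeq
Even without clustering, then, the distribution is not flat. For $w\to\infty$, Laplace's method gives
\beq
f_\alpha(w)\simeq\frac{2\sqrt{\pi/3}}{\Gamma(\alpha/2)}\Big(\frac w2\Big)^{(\alpha-2)/3}\exp\Big[-3\Big(\frac w2\Big)^{2/3}\Big].
\eeq
This tail comes from an optimization over the launch distance. The same idea underlies the variable-range projection model of \cite{gustavsson08}, which concerns large Stokes numbers.

The effect of clustering can now be stated exactly. Gamma variables increase stochastically with their shape. At fixed $b$ and $\eps$, lowering $D_2$ therefore lowers the fraction of sling collisions above every speed $w\nu_*$, $w>0$. This confirms the qualitative conclusion of \cite{olla08}. The rate $K_0$, however, contains the factor $Ar_*^{\alpha-1}\simeq g(r_*)$, which diverges as $\eps^{(D_2-D)/2}$. In absolute terms, clustering makes collisions more frequent at every speed of order $\nu_*$.

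In incompressible flows, $f_1$ is $2/\sqrt\pi$ times the Abramowitz function of order $-1$ \cite{AS}. It is the same in all dimensions, and its mean is $1/\sqrt\pi$. The weak clustering caused by inertia itself does not enter at this order. With $\Delta\approx144.9$ for $D=2$ and $\Delta\approx24.79$ for $D=3$, the rates are
\beq
K_0=\sqrt{\frac{10}{b\Delta}}\;a\,\ex^{-1/6\eps}\quad(D=2),\qquad
K_0=\frac{\sqrt{5\pi}}{\Delta}\,\frac{a^2}{\sqrt{b\eps}}\,\ex^{-1/6\eps}\quad(D=3).
\eeq
The exponent is $1/6$ in both cases, whereas \cite{wilkinson06} quotes the actions $0.14$ and $0.12$. The ratio of $K_0/a^{D-1}$ to the one-dimensional rate of caustics scales as $\eps^{1-D/2}$. The proportionality proposed in \cite{gm16}, and tested there for $D=2$, thus holds in the present limit in two dimensions but not in three.

\vskip 10pt
The theorem concerns the limit $\eps\to0$, with $a$ any power of $\eps$ higher than $3/2$. It gives no rate of convergence, and the two asymptotes of $f_\alpha$ refer to the limit law. It does not cover the limit $a\to0$ at fixed $\eps$, in which $c_1$ is defined in \cite{gm16}. For $\alpha\le0$, Lemma 1 still holds, but Eq.~(\ref{integral}) with $w=0$ diverges at small $r_0$, and the total rate is no longer controlled by the scale $r_*$. Finally, the proof relies on the field being white in time. With a finite correlation time the activation law itself changes \cite{gm16,bec24}, and the corresponding distribution of impact speeds remains to be found.

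\end{document}
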